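\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BBZ}{\mathbb{Z}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\lten}{\otimes^{\mathbf L}}

\begin{document}

\title{The ascent-descent property for silting complexes of arbitrary length}
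\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded silting complexes descend along every pure, and in particular every faithfully flat, homomorphism of commutative rings. Unbounded silting complexes descend when the base ring is noetherian or has cardinality less than $\aleph_\omega$, but faithfully flat descent fails for them over a ring of cardinality $\aleph_\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda:R\to S$ be a homomorphism of commutative rings. A property of complexes \textsl{ascends} along $\lambda$ if $-\lten_RS$ preserves it, and it \textsl{descends} if this functor reflects it. An \textsl{ascent-descent} property is one which ascends along flat and descends along faithfully flat homomorphisms. The classical example is projectivity, by the theorem of Raynaud and Gruson \cite{RG}. Hrbek, \v S\v tov\'\i\v cek and Trlifaj \cite{HST} added the $1$-tilting modules to the list, and Breaz \cite[Theorem 3.16]{Br} added the $2$-term silting complexes.

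For longer complexes only partial results were available. The descent of $n$-tilting modules, $n>1$, was left open in \cite{HST}, where it is proved in some special cases, including noetherian $R$. The strongest result known to us is due to Breaz, Hrbek and Modoi \cite[Section 6]{BHM}: bounded silting complexes descend along a faithfully flat $\lambda$ provided that $S$ generates $\BD(R)$ as a localizing subcategory. They left the general case open, and observed that it would follow if the pure-injective objects always generated $\BD(R)$. Dai and Hu \cite{DH} have recently shown that this is not so. A descent theorem for compact objects in more general triangulated categories is given in \cite{BMM}.

In this paper we settle the descent problem for both bounded and unbounded complexes. Theorem \ref{descent} shows that \emph{bounded silting complexes descend along all pure homomorphisms}. Neither flatness nor a generation hypothesis is needed, and the result holds also over noncommutative $R$-algebras. In particular, ``$n$-tilting'' is an ascent-descent property for every $n$, Corollary \ref{tilting}. For the formulation used in \cite{Br}, purity is exactly the condition under which descent holds after every base change, Corollary \ref{optimal}. Theorem \ref{descent} also gives descent for \emph{all} silting objects, bounded or not, when $R$ is noetherian or $|R|<\aleph_\omega$. This bound is sharp: in Theorem \ref{counter} we construct a faithfully flat $R\to S$ with $|R|=\aleph_\omega$ and a complex $T$ which is not silting, although $T\lten_RS$ is silting of finite type.

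Throughout, $R$ and $S$ are commutative, $A$ is an $R$-algebra such that $\Tor_i^R(A,S)=0$ for $i>0$, and $B=A\otimes_RS$. The condition on $\Tor$ is automatic if $A=R$ or if $\lambda$ is flat. Modules are right modules, and $\Hom$ is taken in the derived category. We write
$$F=-\lten_AB:\BD(A)\to\BD(B)$$
and we omit its right adjoint, the restriction of scalars, from the notation. The condition on $\Tor$ gives $FX\cong X\lten_RS$ in $\BD(A)$. We call $\lambda$ \textsl{pure} if $M\to M\otimes_RS$ is injective for all $R$-modules $M$. The smallest localizing subcategory which contains a class $\CY$ is denoted by $\Loc(\CY)$.

\section{The ascent property}

For $T\in\BD(A)$ and $I\subseteq\BBZ$ we put
$$T^{\perp_I}=\{X\in\BD(A)\mid \Hom(T,X[i])=0\text{ for all }i\in I\},$$
and similarly for sets of objects. The object $T$ is \textsl{silting} if $(T^{\perp_{>0}},T^{\perp_{\leq0}})$ is a t-structure. A silting object is \textsl{bounded} if it is isomorphic to a bounded complex of projective modules, and it is \textsl{of finite type} if $T^{\perp_{>0}}=\CC^{\perp_{>0}}$ for a set $\CC$ of compact objects. We say that $T$ is a \textsl{generator} if $T^{\perp_\BBZ}=0$, or equivalently $\Loc(T)=\BD(A)$. A silting object $T$ is a generator and belongs to $T^{\perp_{>0}}$.

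By a \textsl{preaisle} we mean a class closed under isomorphisms, direct sums, extensions and the shift $[1]$. The next two lemmas are variants of standard facts (cf. \cite{AJS}, \cite{NSZ}).

\begin{lemma}\label{closure}
Let $\CY\subseteq\BD(A)$ be a preaisle. Then
\begin{enumerate}[{\rm (a)}]
\item $\CY$ is closed under direct limits computed in the category of complexes;
\item $Y\lten_RM\in\CY$ for all $Y\in\CY$ and all $R$-modules $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the direct sum totalization of a complex $\cdots\to Z_1\to Z_0$ of complexes from $\CY$. It is the union of a chain of subcomplexes $Z(n)$, $n\geq 0$, with consecutive factors $Z_n[n]$. Hence $Z(n)\in\CY$, and the exact sequence $0\to\bigoplus Z(n)\to\bigoplus Z(n)\to Z\to0$ gives $Z\in\CY$. For (a) we apply this to the standard resolution $\cdots\to\bigoplus_{i\leq j}Y_i\to\bigoplus_iY_i$ of $\varinjlim Y_i$. For (b) we tensor $Y$ with a free resolution of $M$.
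\end{proof}

\begin{lemma}\label{criterion}
Let $\CY\subseteq\BD(A)$ be a preaisle with $\bigcap_n\CY[n]=0$, and let $T\in\CY$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $\Hom(T,Y[1])=0$ for all $Y\in\CY$;
\item if $Y\in\CY$ and $\Hom(T,Y)=0$ then $Y[-1]\in\CY$.
\end{enumerate}
Then $\Loc(T)=\Loc(\CY)$. Moreover, $T$ is silting if and only if it is a generator, and in this case $T^{\perp_{>0}}=\CY$.
\end{lemma}

\begin{proof}
Let $\langle T\rangle\subseteq\CY$ be the smallest preaisle containing $T$. By \cite[Proposition 3.2]{AJS}, $(\langle T\rangle,T^{\perp_{\leq0}})$ is a t-structure. Let $X'\to X\to X''\to X'[1]$ be the corresponding truncation triangle of an object $X$.

If $X\in\CY$ then $X''\in\CY\cap T^{\perp_{\leq0}}$. By (ii) this intersection is closed under $[-1]$, so $X''\in\bigcap_n\CY[n]=0$. Thus $\CY=\langle T\rangle$, and $\Loc(\CY)=\Loc(T)$.

By (i) we have $\CY\subseteq T^{\perp_{>0}}$. If $T$ is a generator and $X\in T^{\perp_{>0}}$, then $X''\in T^{\perp_\BBZ}=0$. Hence $T^{\perp_{>0}}=\langle T\rangle$ and $T$ is silting.
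\end{proof}

The ascent property is known, \cite[Theorem 2.7]{Br} and \cite{BHM}. We include the short argument.

\begin{proposition}\label{ascent}
If $T\in\BD(A)$ is (bounded) silting then so is $FT\in\BD(B)$.
\end{proposition}

\begin{proof}
By adjunction, $(FT)^{\perp_I}$ consists of the objects of $\BD(B)$ whose restriction lies in $T^{\perp_I}$. So $FT$ is a generator and $(FT)^{\perp_{>0}}$ is a preaisle, which contains $FT$ by Lemma \ref{closure}(b). Now Lemma \ref{criterion} applies. Boundedness is clearly preserved.
\end{proof}

\section{The descent property for pure homomorphisms}

We first fix some terminology. A complex $P$ is \textsl{semi-free} if it has a well-ordered basis $E$ of homogeneous elements such that the differential of each basis element is a combination of earlier ones. Such complexes are K-projective, and every complex is quasi-isomorphic to one of them. A subset $E'\subseteq E$ is \textsl{closed} if it spans a subcomplex $P_{E'}$. Unions of closed sets are closed, and each finite subset of $E$ lies in a finite closed set. If $E'\subseteq E''$ are closed then $P_{E''}/P_{E'}$ is semi-free.

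For compact $C$ the functor $\Hom(C,-)$ commutes with direct limits of complexes. Hence every morphism $C\to P$ factors through some $P_{E'}$ with $E'$ finite and closed. A morphism $\varphi$ is a \textsl{phantom} if $\Hom(C,\varphi)=0$ for all compact $C$.

\begin{lemma}\label{unit}
Suppose that $\lambda$ is pure, and let $\eta:X\to FX$ be the unit morphism of $X\in\BD(A)$. Then $\Hom(C,\eta)$ is injective for every compact $C\in\BD(A)$. In particular, $H^i(X)$ embeds in $H^i(FX)$ for all $i$.
\end{lemma}

\begin{proof}
The pure monomorphism $R\to S$ is a direct limit of split monomorphisms of $R$-modules. Therefore, for semi-free $X$, the map $\eta:X\to X\otimes_RS$ is a direct limit of split monomorphisms of complexes.
\end{proof}

We need the following results. Filtrations are continuous well-ordered chains of submodules, and the first three statements concern modules over an arbitrary unital ring.
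\begin{itemize}
\item \v Saroch's theorem \cite[Theorem 6.1 and its proof]{Sa}. If $(\CL,\CM)$ is a cotorsion pair and $\CM$ is closed under direct limits, then $\CM$ is closed under pure submodules, and every module in $\CL$ is filtered by countably presented modules from $\CL$.
\item Eklof's Lemma \cite[Lemma 6.2]{GT}. If $M$ is filtered by modules $G$ with $\Ext^1(G,X)=0$, then $\Ext^1(M,X)=0$.
\item Hill's Lemma \cite[Theorem 7.10]{GT}. A filtration of $M$ with countably presented factors is contained in a family $\CH$ of submodules with the following properties. It is closed under arbitrary sums. For $N\subseteq N'$ in $\CH$, the module $N'/N$ is filtered by factors of the given filtration. For $N\in\CH$ and a countable subset $W\subseteq M$, there is $N'\in\CH$ which contains $N\cup W$ and such that $N'/N$ is countably presented.
\item Emmanouil's theorem \cite{Em}. A tower $(G_n)_{n<\omega}$ of abelian groups satisfies the Mittag-Leffler condition if and only if $\varprojlim^1G_n^{(\omega)}=0$.
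\end{itemize}

To use them for complexes, let $\Delta$ be the ring obtained by adjoining a unit to the path algebra over $B$ of the quiver $\cdots\to n\to n+1\to\cdots$, modulo the paths of length two. Let $e_n$ be the vertex idempotents. Complexes of $B$-modules are the $\Delta$-modules $M$ which coincide with $M^c=\bigoplus_nMe_n$, and they are closed under submodules and quotients. The functor $M\mapsto M^c$ is exact, preserves direct limits, and is right adjoint to the exact inclusion of complexes into $\Delta$-modules. Consequently, for a semi-free complex $P$,
\begin{equation}\label{ext}
\Ext^1_\Delta(P,M)\cong\Ext^1_\Delta(P,M^c)\cong\Hom(P,M^c[1]).
\end{equation}
The same applies to complexes of $A$-modules.

\begin{lemma}\label{structure}
Let $T'$ be a semi-free complex which is silting in $\BD(B)$, and let $\CY'=T'^{\perp_{>0}}$.
\begin{enumerate}[{\rm (a)}]
\item If $\varphi:Z\to N$ is a phantom and $\Cone(\varphi)\in\CY'$, then $N\in\CY'$.
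\item There is a family $\CH$ of subcomplexes of $T'$ which contains $0$, is closed under sums, and satisfies:
\begin{enumerate}[{\rm (H1)}]
\item $\Ext^1_\Delta(N'/N,Y)=0$ for all $N\subseteq N'$ in $\CH$ and all $Y\in\CY'$;
\item if $N\in\CH$ and $W\subseteq T'$ is countable, then $N\cup W$ is contained in some $N'\in\CH$ with $N'/N$ countably generated.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\CL,\CM)$ be the cotorsion pair of $\Delta$-modules generated by the complexes $T'[-i]$, $i\geq0$. By \eqref{ext} we have $\CM=\{M\mid M^c\in\CY'\}$. This class is closed under direct limits by Lemma \ref{closure}(a), so \v Saroch's theorem applies. Since $T'\in\CL$, statement (b) follows from the lemmas of Hill and Eklof.

For (a) we may assume that $Z$ is semi-free and that $\varphi$ is a chain map. Its restriction to $Z_{E'}$ is null-homotopic for every finite closed $E'$. Hence $0\to N\to\Cone(\varphi)\to Z[1]\to0$ is a direct limit of split exact sequences. Thus $N$ is a pure submodule of a module from $\CM$, and $N\in\CM$.
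\end{proof}

We can now prove the descent theorem.

\begin{theorem}\label{descent}
Suppose that $\lambda:R\to S$ is pure, and let $T\in\BD(A)$ be such that $FT$ is silting in $\BD(B)$.
\begin{enumerate}[{\rm (1)}]
\item $T$ is silting if and only if it is a generator. In this case
$$T^{\perp_{>0}}=\{X\in\BD(A)\mid FX\in(FT)^{\perp_{>0}}\}.$$
\item If $FT$ is isomorphic to a complex of projectives concentrated in degrees $-n,\dots,0$, then so is $T$, and $T$ is silting.
\item If $\Loc(S)=\BD(R)$ then $T$ is silting. This applies whenever $R$ is noetherian or $|R|<\aleph_\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $T$ is semi-free, with basis $E$. Then $T'=T\otimes_AB$ represents $FT$ and is semi-free with the same basis. Put
$$\CY'=T'^{\perp_{>0}},\qquad \CY=\{X\in\BD(A)\mid FX\in\CY'\}.$$
The class $\CY$ is a preaisle and contains $T$. Since $\bigcap_n\CY'[n]=T'^{\perp_\BBZ}=0$, Lemma \ref{unit} gives $\bigcap_n\CY[n]=0$. We will verify conditions (i) and (ii) of Lemma \ref{criterion}.

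\begin{claim}\label{c1}
$T$ is filtered by semi-free complexes $G$ with countable bases such that $\Hom(G,N[1])=0$ for all $N\in\CY'$.
\end{claim}

Let $\CH$ be the family from Lemma \ref{structure}. Call $D\subseteq E$ \textsl{good} if it is closed with respect to $T$ and $T'_D=T_D\otimes_AB$ belongs to $\CH$. The empty set is good, and so is every union of good sets.

Let $D$ be good and $e\in E$. Choose a closed set $D_0\supseteq D\cup\{e\}$ with $D_0\setminus D$ countable. Given $D_i$, we use (H2) to find $N_i\in\CH$ which contains $T'_{D_i}$ and such that $N_i/T'_D$ is countably generated. Then there is a closed set $D_{i+1}\supseteq D_i$ such that $D_{i+1}\setminus D$ is countable and $N_i\subseteq T'_{D_{i+1}}$. The set $D'=\bigcup_iD_i$ is good, because $T'_{D'}=\sum_iN_i$. It contains $e$, and $D'\setminus D$ is countable.

By transfinite induction, $E$ is the union of a continuous chain of good sets which starts at $\varnothing$ and has countable consecutive differences. If $G$ is a factor of the resulting filtration of $T$ and $N\in\CY'$, then $\Hom(G,N[1])\cong\Hom(G\otimes_AB,N[1])=0$ by (H1) and \eqref{ext}.

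\begin{claim}\label{c2}
$\Hom(T,X[1])=0$ for all $X\in\CY$.
\end{claim}

By Eklof's Lemma and \eqref{ext}, it suffices to show that $\Hom(G,X[1])=0$ for $G$ as in Claim \ref{c1}. Write $G$ as the union of a chain $C_0\subseteq C_1\subseteq\cdots$ of subcomplexes spanned by finite closed sets. For every $N\in\BD(A)$ we have the Milnor exact sequence
$$0\to{\varprojlim}^1\Hom(C_n,N)\to\Hom(G,N[1])\to\varprojlim\Hom(C_n,N[1])\to0,$$
whose middle term vanishes when $N\in\CY'$.

Taking $N=FX$ and using Lemma \ref{unit}, we obtain $\varprojlim\Hom(C_n,X[1])=0$. Taking $N=(FX)^{(\omega)}$, we see from Emmanouil's theorem that the tower $\Hom(C_n,FX)$ is Mittag-Leffler.

For $m\geq n$ let $\delta:(C_m/C_n)[-1]\to C_n$ be the connecting morphism. A morphism $f:C_n\to X$ extends to $C_m$ if and only if $f\delta=0$. By Lemma \ref{unit} this is equivalent to $\eta f\delta=0$, that is, to the condition that $\eta f$ extends to $C_m$. So the image of $\Hom(C_m,X)$ in $\Hom(C_n,X)$ is the preimage of the corresponding image for $FX$. Hence the tower $\Hom(C_n,X)$ is Mittag-Leffler too, and its $\varprojlim^1$ vanishes. The Milnor sequence for $N=X$ proves the claim.

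\begin{claim}\label{c3}
If $X\in\CY$ and $\Hom(T,X)=0$, then $X[-1]\in\CY$.
\end{claim}

An exact sequence of $R$-modules $0\to K\to R^{(I)}\to S\to0$ yields a triangle
$$X\lten_RK\to X^{(I)}\to FX\to X\lten_RK[1]$$
in $\BD(A)$. By Lemma \ref{closure}(b) and Claim \ref{c2}, every morphism $f:T\to FX$ lifts to a morphism $h:T\to X^{(I)}$. Let $D\subseteq E$ be finite and closed. The restriction of $h$ to the compact object $T_D$ is determined by its components $T_D\to X$. These factor through $T$, so they are zero. Thus $f$ vanishes on $T_D$. By adjunction, every morphism $T'\to FX$ in $\BD(B)$ vanishes on all the subcomplexes $T'_D$. Since $T'$ is their directed union, every such morphism is a phantom.

It follows that the evaluation morphism $\varphi:T'^{(J)}\to FX$, where $J=\Hom(T',FX)$, is a phantom. The objects $T'^{(J)}$ and $FX$ lie in $\CY'$, and $\Hom(T',\varphi)$ is surjective. Hence $\Hom(T',\Cone(\varphi)[i])=0$ for all $i\geq0$, that is, $\Cone(\varphi)[-1]\in\CY'$. Lemma \ref{structure}(a), applied to $\varphi[-1]$, gives $FX[-1]\in\CY'$, as claimed.

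\medskip

Now (1) follows from Lemma \ref{criterion}, which also gives $\Loc(T)=\Loc(\CY)$.

(2) For every $A$-module $M$ we have $F(M[n])\in\BD^{\leq-n}(B)\subseteq\CY'$, so $M[n]\in\CY$. In particular $A\in\Loc(\CY)=\Loc(T)$, and $T$ is silting by (1). By Lemma \ref{unit} the cohomology of $T$ lies in degrees $-n,\dots,0$. Let $Q$ be a projective resolution of $T$ in degrees $\leq0$, and let $Q'$ be the cokernel of $Q^{-n-1}\to Q^{-n}$. By Claim \ref{c2}, $\Ext_A^1(Q',M)\cong\Hom(T,M[n+1])=0$ for all $M$. So $Q'$ is projective, and $T$ is isomorphic to the complex $Q'\to Q^{-n+1}\to\cdots\to Q^0$.

(3) The restriction of $FT$ lies in $\Loc(T)$ by Lemma \ref{closure}(b). As $FT$ generates $\BD(B)$, we get $A\lten_RS\cong B\in\Loc(T)$. Thus the localizing subcategory $\{Z\in\BD(R)\mid A\lten_RZ\in\Loc(T)\}$ contains $S$. It therefore contains $R$, and $T$ is a generator.

The last assertion is proved as in \cite[Section 6]{BHM}. For $\frakp\in\Spec(R)$, the object $S\lten_R\kappa(\frakp)\in\Loc(S)$ is a direct sum of shifts of $\kappa(\frakp)$, and it is nonzero by purity. So $\Loc(S)$ contains all residue fields, and these generate $\BD(R)$ when $R$ is noetherian, \cite[Theorem 2.8]{Ne}. If $|R|\leq\aleph_n$, then $R$ has pure global dimension at most $n+1$, \cite{GJ}, hence a finite coresolution by pure-injective modules. Each pure-injective module $M$ is a direct summand of the $S$-module $M\otimes_RS$, so it lies in $\Loc(S)$. Hence $R\in\Loc(S)$.
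\end{proof}

The $n$-tilting modules are exactly the modules of projective dimension at most $n$ which are silting objects, \cite{Wei}. So Proposition \ref{ascent} and Theorem \ref{descent}(2) answer the questions left open in \cite{HST} and \cite{BHM}.

\begin{corollary}\label{tilting}
Let $\lambda$ be faithfully flat. A complex $T\in\BD(A)$ is bounded silting if and only if $T\otimes_RS$ is bounded silting over $B$. An $A$-module $T$ is $n$-tilting if and only if $T\otimes_RS$ is an $n$-tilting $B$-module.
\end{corollary}

The theorem of \cite{Br} is stated for the ordinary tensor product, without assuming that the terms of the complex are projective. The next result extends that statement to every length and shows that purity is the right hypothesis for it.

\begin{corollary}\label{optimal}
The following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\lambda$ is pure;
\item for every commutative $R$-algebra $R'$ and every complex $P$ of $R'$-modules, if $P\otimes_RS$ is a bounded complex of projective $R'\otimes_RS$-modules and is silting, then $P$ is a bounded complex of projective $R'$-modules and is silting.
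\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) The homomorphism $R'\to R'\otimes_RS$ is pure, so $P$ is bounded. Projectivity of modules descends along pure homomorphisms of commutative rings, \cite{RG}, \cite{He}, so the terms of $P$ are projective. Now we apply Theorem \ref{descent}(2) to this homomorphism.

(2)$\Rightarrow$(1) Let $J$ be the kernel of $R'\to R'\otimes_RS$. Then $(R'/J)\otimes_RS=R'\otimes_RS$, so $R'/J$ is projective and silting. Projectivity means that $J$ is generated by an idempotent. Hence $J\in(R'/J)^{\perp_\BBZ}=0$. For the trivial extension $R'=R\ltimes M$ this says that $M\to M\otimes_RS$ is injective.
\end{proof}

\section{The failure of descent for unbounded complexes}

The aim of this section is to show that the boundedness hypothesis cannot be dropped from Theorem \ref{descent}(2).

Let $k$ be a countable field, and let $\Gamma$ be the disjoint union of sets $\Gamma_m$, $m\geq1$, with $|\Gamma_m|=\aleph_m$. The elements of $\Gamma_m$ are said to have \textsl{level} $m$. For $\gamma\in\Gamma_m$ let $x_\gamma$ be a tuple of $m+1$ indeterminates. For $\Theta\subseteq\Gamma$ put $P_\Theta=k[x_\gamma\mid\gamma\in\Theta]$, and write $P=P_\Gamma$ and $P_m=P_{\Gamma_m}$. For each ordered pair $(\gamma,\delta)$ of elements of different levels, let $y_{\gamma\delta}$ be a tuple of new indeterminates of the same length as $x_\gamma$. With a dot denoting the scalar product, we define
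$$R=P[y_{\gamma\delta}]\big/\big(x_\gamma\cdot y_{\gamma\delta}+x_\delta\cdot y_{\delta\gamma}-1\mid \gamma,\delta\text{ of different levels}\big).$$
Let $I_\gamma$ be the ideal of $R$ generated by $x_\gamma$. Thus $I_\gamma+I_\delta=R$ when $\gamma$ and $\delta$ have different levels.

For a finite tuple $z$ in $P$, the algebra $P[y]/(z\cdot y-1)$ is flat over $P$. Indeed, the $z_i$ generate its unit ideal, and after inverting $z_i$ it becomes a polynomial ring over $P[z_i^{-1}]$. Since $R$ is a tensor product of such algebras, it is flat over $P$. It is nonzero: we obtain a homomorphism to $k$ by sending every $x_\gamma$ to $(1,0,\dots,0)$, and $y_{\gamma\delta}$ to $(1,0,\dots,0)$ or to $0$ according as $\gamma$ or $\delta$ has the lower level. So $P\subseteq R$ and $|R|=\aleph_\omega$.

By flatness, the Koszul complex $K_\gamma$ of $x_\gamma$ over $R$ is a resolution of $R/I_\gamma$. We consider the preaisle
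$$\CY=\{Y\in\BD^{\leq0}(R)\mid Y\otimes_RK_\gamma\in\BD^{\leq-m}(R)\text{ for all }m\geq1,\ \gamma\in\Gamma_m\}.$$
We will show that $\CY$ does not generate $\BD(R)$, but that this defect disappears after a faithfully flat extension. We start with a combinatorial lemma.

\begin{lemma}\label{cech}
Let $\Omega$ be a set, and let $(V_u)$ be a family of abelian groups indexed by the finite subsets $u$ of $\Omega$. For $\Theta\subseteq\Omega$ consider the alternating \v Cech complex with terms
$$C^j(\Theta)=\prod_{s\subseteq\Theta,\ |s|=j}\ \bigoplus_{u\cap s=\varnothing}V_u\qquad(j\geq0),$$
whose differential is induced by the canonical projections. If $|\Theta|=\aleph_n$ then $H^j(C(\Theta))=0$ for $0\leq j\leq n$.
\end{lemma}

\begin{proof}
An element of $C^0(\Theta)=\bigoplus_uV_u$ involves finitely many sets $u$, and an infinite $\Theta$ contains a point outside all of them. This settles the case $j=0$. We proceed by induction on $n$. Let $c$ be a cocycle of degree $j$, with $1\leq j\leq n$. Write $\Theta$ as the union of a continuous chain $(\Theta_\xi)_{\xi<\omega_n}$ of sets of cardinality $\aleph_{n-1}$.

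Fix $\xi$. By counting, there is $\beta\in\Theta\setminus\Theta_\xi$ which belongs to no set $u$ occurring in the elements $c(s)$, $s\subseteq\Theta_\xi$. Define $a_\xi\in C^{j-1}(\Theta_\xi)$ by $a_\xi(t)=c(\beta,t)$, viewed as an element of $\bigoplus_{u\cap t=\varnothing}V_u$. The cocycle identity at $(\beta,s)$ says that $(da_\xi)(s)$ is obtained from $c(s)$ by deleting the components with $\beta\in u$. There are no such components, so $da_\xi=c|_{\Theta_\xi}$.

We now construct cochains $b_\xi\in C^{j-1}(\Theta_\xi)$ which extend one another and satisfy $db_\xi=c|_{\Theta_\xi}$. We put $b_0=a_0$ and take unions at limit ordinals. Given $b_\xi$, the difference $a_{\xi+1}|_{\Theta_\xi}-b_\xi$ is a cocycle of degree $j-1\leq n-1$. By the induction hypothesis it equals $dz$ for some $z\in C^{j-2}(\Theta_\xi)$, where $C^{-1}=0$. We extend $z$ by zero to $\Theta_{\xi+1}$ and put $b_{\xi+1}=a_{\xi+1}-dz$. The union $b$ of the $b_\xi$ satisfies $db=c$.
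\end{proof}

For $m\geq1$ we put
$$\CZ_m=\{Z\in\BD(R)\mid\Hom(Y,Z[i])=0\text{ for all }Y\in\CY,\ i<m\}.$$
This class is closed under products, extensions and $[-1]$, and it contains $\BD^{\geq m}(R)$. Using brutal truncations, we see that it contains every complex concentrated in degrees $\geq0$ whose terms in degrees $0,\dots,m-1$ belong to $\CZ_m$.

\begin{lemma}\label{free}
If an $R$-module $M$ is free over $P_m$, then $M\in\CZ_m$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_m$ and let $N$ be an $R/I_\gamma$-module. For $Y\in\CY$ we have $Y\lten_RR/I_\gamma\in\BD^{\leq-m}(R/I_\gamma)$, so $N\in\CZ_m$ by adjunction. Consider the \v Cech complex of $R$-modules with terms
$$C^j=\prod_{s\subseteq\Gamma_m,\ |s|=j}M\Big/\sum_{\gamma\in s}I_\gamma M.$$
We have $C^0=M$, and $C^j\in\CZ_m$ for $j\geq1$.

Write $M=P_m\otimes_kV$. Let $V_u$ be the sum of the subspaces $\mu\otimes V$, where $\mu$ runs over the monomials which involve exactly the tuples $x_\gamma$ with $\gamma\in u$. This identifies $C$, as a complex of abelian groups, with the complex $C(\Gamma_m)$ from Lemma \ref{cech}. Hence there is an exact sequence of $R$-modules
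$$0\to M\to C^1\to\cdots\to C^m\to Z\to0.$$
So $M$ is isomorphic in $\BD(R)$ to the complex $C^1\to\cdots\to C^m\to Z$ placed in degrees $0,\dots,m$, which belongs to $\CZ_m$.
\end{proof}

For $\gamma\in\Gamma_m$, let $L_\gamma$ be the \v Cech complex of the standard covering of the punctured affine space of dimension $m+1$:
$$L_\gamma^j=\prod_{0\leq i_0<\dots<i_j\leq m}k[x_\gamma][(x_{\gamma,i_0}\cdots x_{\gamma,i_j})^{-1}].$$
Then $H^0(L_\gamma)=k[x_\gamma]$, and $H^j(L_\gamma)=0$ for $0<j<m$. The ring $U_\gamma=L_\gamma^0$ is a flat $k[x_\gamma]$-algebra in which $x_\gamma$ generates the unit ideal. The $k[x_\gamma]$-module structure of each $L_\gamma^j$ extends to a $U_\gamma$-module structure, if we let $U_\gamma$ act on the factor $(i_0,\dots,i_j)$ through its own factor $i_0$. The differentials are only $k[x_\gamma]$-linear.

For $\Theta\subseteq\Gamma$ we put $U_\Theta=\bigotimes_{\gamma\in\Theta}U_\gamma$ and $L_\Theta=\bigotimes_{\gamma\in\Theta}L_\gamma$. These are the direct limits of the finite tensor products over $k$, taken along the cocycles $1\in L_\gamma^0$. Thus $L_\Theta$ is a complex of $P_\Theta$-modules in degrees $\geq0$, and each of its terms is a $U_\Theta$-module. By the K\"unneth formula, $H^0(L_\Theta)=P_\Theta$ and $L_{\Gamma_m}/P_m\in\BD^{\geq m}(P_m)$.

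\begin{proposition}\label{orthogonal}
The complex $X=L_\Gamma\otimes_PR$ is nonzero in $\BD(R)$, and $\Hom(Y,X[i])=0$ for all $Y\in\CY$ and all $i\in\BBZ$.
\end{proposition}

\begin{proof}
By flatness, $H^0(X)=R\neq0$. We have to prove that $X\in\CZ_m$ for every $m$. Fix $m$, and put $\Theta=\Gamma\setminus\Gamma_m$ and $X_m=L_\Theta\otimes_{P_\Theta}R$. There is an exact sequence of complexes
$$0\to X_m\to X\to\big((L_{\Gamma_m}/P_m)\otimes_kL_\Theta\big)\otimes_PR\to0,$$
whose last term lies in $\BD^{\geq m}(R)\subseteq\CZ_m$. By Lemma \ref{free}, it is therefore enough to show that the terms of $X_m$ are free over $P_m$.

The ring $U_\Theta\otimes_{P_\Theta}R$ is the quotient of $(P_m\otimes_kU_\Theta)[y]$ by the relations defining $R$. For $\delta\in\Theta$ choose a tuple $w_\delta$ in $U_\Theta$ with $x_\delta\cdot w_\delta=1$. For all $\gamma\in\Gamma_m$ and $\delta\in\Theta$ we replace the variables $y_{\delta\gamma}$ by
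$$y'_{\delta\gamma}=y_{\delta\gamma}+(x_\gamma\cdot y_{\gamma\delta})\,w_\delta,$$
and we keep all other variables. This change of variables is invertible, and it turns the relation attached to $\{\gamma,\delta\}$ into $x_\delta\cdot y'_{\delta\gamma}=1$. Now no relation involves the indeterminates of $P_m$. Hence $U_\Theta\otimes_{P_\Theta}R\cong P_m\otimes_kQ$ as $P_m\otimes_kU_\Theta$-algebras, for some $U_\Theta$-algebra $Q$. For every $U_\Theta$-module $N$ it follows that
$$N\otimes_{P_\Theta}R\cong P_m\otimes_k(N\otimes_{U_\Theta}Q)$$
is free over $P_m$. This applies to the terms of $L_\Theta$.
\end{proof}

We turn to the extension of $R$. Put $W_m=P_m\otimes_kU_{\Gamma\setminus\Gamma_m}$, and
$$S=R\otimes_P\prod_{m\geq1}W_m,\qquad\CY_S=\{N\in\BD(S)\mid\text{the restriction of $N$ lies in }\CY\}.$$

\begin{lemma}\label{cover}
The homomorphism $R\to S$ is faithfully flat, and $\Loc(\CY_S)=\BD(S)$.
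\end{lemma}

\begin{proof}
Each $W_m$ is flat over $P$. The polynomial ring $P$ is coherent, so products of flat $P$-modules are flat, \cite{Ch}. Hence $S$ is flat over $R$.

Let $\frakp\in\Spec(R)$. Since ideals $I_\gamma$ of different levels are comaximal, there is $m$ such that $I_\gamma\not\subseteq\frakp$ for all $\gamma\notin\Gamma_m$. Choosing for each such $\gamma$ a coordinate of $x_\gamma$ outside $\frakp$, we obtain a homomorphism of $P$-algebras $W_m\to\kappa(\frakp)$, hence a homomorphism of $R$-algebras $S\to\kappa(\frakp)$. So $\Spec(S)\to\Spec(R)$ is surjective.

The rings $S_m=R\otimes_PW_m$ are direct factors of $S$, and $J=\bigoplus_mS_m$ is an ideal of $S$. If $\gamma\notin\Gamma_m$ then $x_\gamma$ generates the unit ideal of $S_m$, so $S_m\otimes_RK_\gamma$ is acyclic. It follows that $S_m[m]\in\CY_S$. If $\gamma\in\Gamma_m$ then $x_\gamma$ generates the unit ideal of $\prod_{n\neq m}W_n$, hence of $S/J$. It follows that $S/J\in\CY_S$. The exact sequence $0\to J\to S\to S/J\to0$ now gives $S\in\Loc(\CY_S)$.
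\end{proof}

\begin{theorem}\label{counter}
There are a faithfully flat homomorphism of commutative rings $R\to S$ with $|R|=\aleph_\omega$ and an object $T\in\BD(R)$ such that $T\otimes_RS$ is silting of finite type in $\BD(S)$, but $T$ is not silting in $\BD(R)$.
\end{theorem}

\begin{proof}
Let $R\to S$ be as above. We have $\CY=\CC^{\perp_{>0}}$, where $\CC$ consists of $R$ and of the compact objects $K_\gamma^*[m]$ with $m\geq 1$ and $\gamma\in\Gamma_m$. Here $K_\gamma^*$ is the dual of $K_\gamma$. The right orthogonal of a set of compact objects is the right-hand class of a torsion pair, \cite[Theorem 4.3]{AI}. So every $C\in\CC$ fits into a triangle
$$N_C\to C\to T_C\to N_C[1]\quad\text{with }T_C\in\CY\text{ and }\Hom(N_C,\CY)=0.$$
Put $T=\bigoplus_{C\in\CC}T_C\in\CY$. For $Y\in\CY$ the triangles show that $\Hom(T,Y[1])=0$, and that the maps $\Hom(T_C,Y)\to\Hom(C,Y)$ are surjective. Thus $\Hom(T,Y)=0$ implies $Y[-1]\in\CC^{\perp_{>0}}=\CY$.

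The preaisle $\CY_S$ contains $T\otimes_RS$ by Lemma \ref{closure}(b), and $\bigcap_n\CY_S[n]=0$ because $\CY_S\subseteq\BD^{\leq0}(S)$. By adjunction, $\CY_S$ and $T\otimes_RS$ satisfy conditions (i) and (ii) of Lemma \ref{criterion}. That lemma and Lemma \ref{cover} show that $T\otimes_RS$ is silting, with
$$(T\otimes_RS)^{\perp_{>0}}=\CY_S=(\CC\otimes_RS)^{\perp_{>0}}.$$
In particular it is of finite type. On the other hand, $T^{\perp_\BBZ}$ contains the nonzero object $X$ from Proposition \ref{orthogonal}. So $T$ is not a generator, and it is not silting.
\end{proof}

We end with some comments on the methods and their limits.

\begin{remark}
(a) Claims \ref{c1} and \ref{c2} follow the strategy of Raynaud and Gruson, in the form used in \cite[Section 2]{HST} for the left class of a tilting cotorsion pair along faithfully flat maps. \v Saroch's theorem makes this strategy available without boundedness or finite type. Claim \ref{c3} is the step which replaces the hypothesis $\Loc(S)=\BD(R)$ of \cite{BHM}.

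(b) The cardinal $\aleph_\omega$ also governs the non-descendable faithfully flat maps of Aoki \cite{Ao} and Zelich \cite{Ze}, and the example of Dai and Hu \cite{DH}. Lemma \ref{cech} is a transfinite induction of the kind familiar from the theory of derived limits over $\omega_n$, and the equations defining $R$ are those of Jouanolou's device.

(c) Corollary \ref{optimal} concerns the ordinary tensor product. We do not claim that purity is necessary for the derived functor $-\lten_RS$ to reflect bounded silting complexes.
\end{remark}

\end{document}
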